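\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{indentfirst}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\so}{\mathfrak{so}}
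\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\Curv}{\mathcal{K}}
\newcommand{\cyc}{\mathfrak{S}}

\title{\rmfamily Irreducible geometries with parallel torsion without Berger's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the Cleyton--Swann classification of irreducible geometries with parallel torsion, in the completed and extended form due to Moroianu and Schwahn. The classifications of Riemannian holonomy algebras and of symmetric spaces are replaced by one quadratic curvature identity and the formula for the eigenvalues of the Casimir operator. Only textbook results are assumed.
\end{abstract}

\section{Introduction}

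Naturally reductive spaces, nearly K\"ahler manifolds and nearly parallel $\rmG_2$-manifolds all carry a metric connection $\nabla=\nabla^g+\tau$ whose torsion is $\nabla$-parallel. The holonomy algebra $\hol(\nabla)$ of such a connection lies in the stabilizer $\stab(\tau)\subseteq\so(T_pM)$ of the tensor $\tau$ at a given point $p$.

Cleyton and Swann \cite[Thm.~5.14]{CS} classified these connections when the holonomy is irreducible. Moroianu and Schwahn \cite[Thm.~4.4]{MS} added two missing cases and showed that it suffices to assume irreducibility for an algebra between holonomy and stabilizer. Their theorem is the starting point of their study of holonomy reductions, and it has since been applied to Hermitian connections by Ni \cite{Ni}. The purpose of this article is to give a direct proof of it.

\begin{thm}[Cleyton--Swann, Moroianu--Schwahn]
\label{main}
Let $\nabla=\nabla^g+\tau$ be a metric connection with nonzero parallel torsion on a connected Riemannian manifold $(M,g)$. Suppose that a Lie algebra $\h$ with $\hol(\nabla)\subseteq\h\subseteq\stab(\tau)$ acts irreducibly on $T_pM$. Then $\tau$ is a $3$-form, and one of the following holds:
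\begin{enumerate}[\upshape(a)]
\item $(M,g,\nabla)$ is locally isomorphic to a non-symmetric isotropy irreducible space $G/H$ with its canonical connection, where $\mathrm{Lie}(H)=\h$.
\item $\h=\mathrm{Lie}(H)$ is simple, $(M,g)$ is locally isometric to $(H\times H)/H$, to $H^\C/H$ or to the Euclidean space $\h$, and $\tau$ is a nonzero constant multiple of the canonical $3$-form of $\h$.
\item $(M,g)$ is a Gray manifold (a strict nearly K\"ahler $6$-manifold) or a nearly parallel $\rmG_2$-manifold, and $\nabla$ is its characteristic connection.
\item $\dim M=3$ and $\tau$ is a constant multiple of the volume form.
\end{enumerate}
\end{thm}

As in \cite{MS}, non-symmetric means that $(G,H)$ is not a symmetric pair, and the classification is local. In particular, the almost complex structure in (c) may exist globally only on a double cover (see Remark~\ref{cover}).

The difficulty lies in controlling the space $\Curv(\h)$ of algebraic curvature tensors with values in $\h$. In \cite{CS} and \cite[Lem.~4.3]{MS} this is done by inspecting the irreducible Riemannian holonomy representations one by one, which requires Berger's list, the list of symmetric spaces, and the corresponding spaces of curvature tensors. For adjoint representations, \cite[Lem.~4.1]{MS} also relies on a computation of Schwachh\"ofer \cite{Schw}. We use none of these results, nor the transitivity theorem of Simons \cite{Simons,Olmos}.

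Instead, we observe that the Bianchi identity fixes the value of a Casimir-type operator on Ricci-flat curvature tensors, and that this value is the largest one possible for a subalgebra of $\so(n)$. It is attained only if $\h$ contains a copy of $\su(2)$ which moves just four dimensions (Section~\ref{sec:curv}). Unless the representation is adjoint, the invariance of $\tau$ makes every element of $\Curv(\h)$ Ricci-flat. So either $\Curv(\h)=0$, which gives (a), or there is such an $\su(2)$, and linear algebra then produces the $3$-forms of $\SU(3)$ and $\rmG_2$. For adjoint representations, the same identity becomes the equation $w^2+w-2=0$, whose two roots account for (b) and (d). This is the content of Section~\ref{sec:irred}, and the theorem is deduced in Section~\ref{sec:class}.

Several ingredients are known, although we include their proofs. The quadratic identity \eqref{quadratic} is a contraction of a formula of B\"ohm and Wilking \cite[Lem.~2.1]{BW}. Computing eigenvalues as differences of Casimir constants is customary in the theory of Weitzenb\"ock formulas \cite{SW}, and the quantity we estimate is essentially a Dynkin index. That invariant forms can force Ricci-flatness goes back to Bonan \cite{Bonan}. The passage from algebra to geometry in Section~\ref{sec:class} largely follows \cite{CS,MS}, and uses Nomizu's construction \cite{Nomizu} together with a Killing form argument familiar from isotropy irreducible spaces \cite{Wolf}.

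\section{Curvature tensors and Casimir operators}
\label{sec:curv}

\subsection{Notation}

Let $V$ be a Euclidean vector space of dimension $n$ with orthonormal basis $(e_i)$. We identify $V^*$ with $V$, and $\Lambda^2V$ with $\so(V)$ by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$. On $\so(V)$ we use the inner product $\langle A,B\rangle=-\frac12\tr(AB)$, so that $\langle A,X\wedge Y\rangle=\langle AX,Y\rangle$. For symmetric endomorphisms we use $\langle S,S'\rangle=\tr(SS')$. A tensor $\tau\in V\otimes\so(V)$ is written as $\tau(X,Y,Z)=\langle\tau_XY,Z\rangle$, and $\cyc$ denotes the cyclic sum over $X,Y,Z$.

For a subalgebra $\h\subseteq\so(V)$, put
\[\Curv(\h):=\{R\in\Hom(\Lambda^2V,\h)\mid\cyc\,R(X,Y)Z=0\}.\]
By pair symmetry, each $R\in\Curv(\h)$ is a symmetric endomorphism of $\h$, extended by zero on $\h^\perp$. Let $(A_a)$ be an orthonormal basis of $\h$ with $R(A_a)=r_aA_a$. Then $R$ and its Ricci endomorphism $\Ric_R(X)=\sum_iR(X,e_i)e_i$ are given by
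\[R(X,Y)=\sum_ar_a\langle A_aX,Y\rangle A_a,\qquad\Ric_R=\sum_ar_aA_a^2.\]
Finally, we define a self-adjoint operator on $\End\h\cong\h\otimes\h$ by
\[\Omega(\Phi):=\sum_b\ad(A_b)\circ\Phi\circ\ad(A_b),\qquad\text{that is,}\qquad\Omega=-\sum_b\ad(A_b)\otimes\ad(A_b).\]
It does not depend on the orthonormal basis.

\subsection{A quadratic identity}

\begin{lem}
For $R\in\Curv(\h)$ and $\beta\in\so(V)$, we have
\begin{align}
\sum_ar_a[A_a,[A_a,\beta]]&=\Ric_R\,\beta+\beta\,\Ric_R+2R(\beta),\label{linear}\\
\langle\Omega R,R\rangle&=2|R|^2-|\Ric_R|^2.\label{quadratic}
\end{align}
\end{lem}
\begin{proof}
Since $A(X\wedge Y)AZ=\langle AY,Z\rangle AX+\langle AZ,X\rangle AY$ for $A\in\so(V)$, the Bianchi identity says that $R(\beta)+\sum_ar_aA_a\beta A_a=0$ for $\beta=X\wedge Y$, hence for all $\beta$. Expanding the double commutator gives \eqref{linear}.

Now set $\beta=A_c$ in \eqref{linear}, take the inner product with $r_cA_c$, and sum over $c$. The right-hand side becomes $-|\Ric_R|^2+2|R|^2$. The left-hand side becomes
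\[-\sum_{a,b,c}r_ar_c\langle[A_a,A_c],A_b\rangle^2=-\sum_{b,c}r_c\langle R[A_b,A_c],[A_b,A_c]\rangle=\langle\Omega R,R\rangle.\qedhere\]
\end{proof}

\subsection{The positive eigenvalues of $\Omega$}

For a subalgebra $\fs\cong\su(2)$ of $\so(V)$, let $m(\fs)$ be the sum of the squares of the weights of $\fs$ on $V^\C$, counted with multiplicity. Weights are normalized to be $\pm1$ on $\C^2$.

If $V^\C$ has an irreducible summand of dimension at least $3$, then $m(\fs)\geq8$. Otherwise its nontrivial part consists of copies of $\C^2$, and their number is even because $\C^2$ is of quaternionic type. Hence $m(\fs)\geq4$, with equality if and only if $\fs$ acts in the standard way on a subspace $W\cong\R^4$ and trivially on $W^\perp$. In this case we call $\fs$ \emph{standard}.

\begin{lem}
\label{casimir}
Let $w>0$ be an eigenvalue of $\Omega$. Then $\h$ contains a subalgebra $\fs\cong\su(2)$ with $m(\fs)\leq8/w$. In particular $w\leq2$. If $w=2$, then $\fs$ is standard and $\Hom_\h(V,\ker(\Omega-2))=0$.
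\end{lem}
\begin{proof}
The algebra $\h$ is the orthogonal sum of its center and its simple ideals $\h_j$. The operator $\Omega$ preserves each $\h_j\otimes\h_j$ and vanishes on the orthogonal complement of their sum. Fix $j$ and a maximal abelian subalgebra $\ft\subseteq\h_j$. We regard weights as elements of $\ft$, so that $Z\in\ft$ acts on vectors of weight $\lambda$ by $i\langle\lambda,Z\rangle$. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots.

The Casimir operator $\Cas=-\sum_bA_b^2$ of $\h_j$ acts on the irreducible module of highest weight $\lambda$ by $c(\lambda)=\langle\lambda,\lambda+2\rho\rangle$. On $\h_j\otimes\h_j$ we have
\begin{equation}
\Omega=\tfrac12\Cas-c(\theta).\label{omegacas}
\end{equation}
So on an irreducible summand $L\subseteq(\h_j\otimes\h_j)^\C$ of highest weight $\lambda$, the eigenvalue of $\Omega$ is
\[w=|\theta|^2-\tfrac12\langle2\theta-\lambda,\,2\theta+\lambda+2\rho\rangle.\]
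Here $2\theta-\lambda$ is a sum of positive roots and $2\theta+\lambda+2\rho$ is strictly dominant. Thus $w\leq|\theta|^2$, with equality only for $\lambda=2\theta$.

Let $\fs\cong\su(2)$ be the subalgebra associated to the root $\theta$. Its weights are, up to the factor $i$, the eigenvalues of $\theta^\vee=2\theta/|\theta|^2$. For $w>0$ we obtain
\[4\leq m(\fs)=-\tr_V\big((\theta^\vee)^2\big)=2|\theta^\vee|^2=8/|\theta|^2\leq8/w.\]
If $w=2$, equality holds throughout, so $\fs$ is standard and $\lambda=2\theta$. Then $\fs$ has the weight $4$ on $L$ but not on $V^\C$, and $L$ does not occur in $V^\C$. The complexification of $\ker(\Omega-2)$ is a sum of such modules $L$.
\end{proof}

\section{Irreducible algebras with an invariant torsion tensor}
\label{sec:irred}

In this section $\h\subseteq\so(V)$ is irreducible and annihilates a nonzero tensor $\tau\in V\otimes\so(V)$, so that $n\geq2$. By Schur's Lemma, every invariant symmetric bilinear form on $V$ is a multiple of the inner product. Invariance of $\tau$ means that $[A,\tau_X]=\tau_{AX}$ for $A\in\h$. Thus \eqref{linear} yields, for any $R\in\Curv(\h)$ and $S:=\Ric_R$,
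\begin{equation}
\tau_{SX}=S\tau_X+\tau_XS+2R(\tau_X).\label{ricci}
\end{equation}
We distinguish two cases, according to whether $V$ occurs in $\h$ or not.

\subsection{Adjoint representations}

\begin{prop}
\label{adjoint}
If $\Hom_\h(V,\h)\neq0$, then $\h$ is simple, $V$ is its adjoint representation, and $\tau$ is a multiple of the canonical $3$-form $\langle[X,Y],Z\rangle$. If moreover $n>3$, then $\Curv(\h)$ is spanned by the tensor $P(X,Y)=\ad[X,Y]$.
\end{prop}
\begin{proof}
We begin as in \cite[Lem.~4.1]{MS}. A copy of $V$ in $\h$ is an ideal. The complementary ideal acts trivially on it, hence on $V$, and therefore vanishes. So $\h\cong V$ is simple. By Schur's Lemma we may identify $V$ with $\h$ isometrically and equivariantly.

Then $P$ is the orthogonal projection $\Lambda^2V\to\h$, and $P\in\Curv(\h)$ by the Jacobi identity. The endomorphism $\Ric_P=\sum_aA_a^2=-c(\theta)\Id$ has trace $-2n$, so $c(\theta)=2$. For $R=P$, equation \eqref{ricci} now reads $P(\tau_X)=\tau_X$. Thus $X\mapsto\tau_X$ is an equivariant endomorphism of $\h$, and it is scalar because $\h^\C$ is simple.

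For any $R\in\Curv(\h)$ and $X\in\h$,
\[\langle\Ric_RX,X\rangle=-\sum_{a,b}r_a\langle[A_a,X],A_b\rangle^2=-\sum_b\langle R[A_b,X],[A_b,X]\rangle=\langle(\Omega R)X,X\rangle,\]
that is, $\Ric_R=\Omega R$. By \eqref{omegacas}, $\Omega=\frac12\Cas-2$ preserves $\Curv(\h)$, and by \eqref{quadratic} its eigenvalues there satisfy $w=2-w^2$. Hence $w=1$ or $w=-2$.

If $w=1$ occurs, Lemma~\ref{casimir} provides $\fs\subseteq\h$ with $m(\fs)\leq8$. The submodule $\fs\subseteq V$ already contributes $8$, so $\fs$ acts trivially on its complement. Then $\fs$ is an ideal, and $n=3$. For $n>3$ it follows that $\Cas$ vanishes on $\Curv(\h)$. Every $R\in\Curv(\h)$ is then an invariant endomorphism of $\h$, hence a multiple of $P$.
\end{proof}

\subsection{Non-adjoint representations}

\begin{prop}
\label{nonadjoint}
If $\Hom_\h(V,\h)=0$, then $\Hom_\h(V,\Curv(\h))=0$. If moreover $\Curv(\h)\neq0$, then $\h$ contains a standard $\su(2)$.
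\end{prop}
\begin{proof}
We first show that $S:=\Ric_R$ vanishes for every $R\in\Curv(\h)$. The cyclic sum of $\tau$ is an invariant $3$-form. Replacing $\tau$ by it if it is nonzero, we may assume that $\tau$ either is a $3$-form or has vanishing cyclic sum.

By hypothesis $\tau_X\in\h^\perp$, so $R(\tau_X)=0$. In an orthonormal basis with $Se_i=s_ie_i$, equation \eqref{ricci} states that
\[\tau_{ijk}:=\tau(e_i,e_j,e_k)\neq0\quad\Longrightarrow\quad s_i=s_j+s_k.\]
If $\tau_{ijk}\neq0$, then also $\tau_{jki}\neq0$ or $\tau_{kij}\neq0$, which gives $s_k=0$ or $s_j=0$ respectively. Therefore $(s_i^2-s_j^2-s_k^2)\tau_{ijk}^2=0$ for all $i,j,k$. By Schur's Lemma, the sum of $\tau_{ijk}^2$ over any two of the indices equals $\frac1n\sum_{i,j,k}\tau_{ijk}^2>0$. Summing over all three indices, we find $\tr S^2=2\tr S^2$, so $S=0$.

Now \eqref{quadratic} gives $\langle\Omega R,R\rangle=2|R|^2$. Since $\Omega\leq2$ by Lemma~\ref{casimir}, this forces $\Curv(\h)\subseteq\ker(\Omega-2)$, and both claims follow from the same lemma.
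\end{proof}

The dimensions $6$ and $7$ come from the next statement. We abbreviate wedge products of basis vectors as in $e_{ij}=e_i\wedge e_j$.

\begin{prop}
\label{forms}
Suppose that $\tau$ is a $3$-form and that $\h$ contains a standard $\su(2)$. Then, up to a positive factor, $\tau$ is either $\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ in unitary coordinates on $V\cong\C^3$, or the $\rmG_2$-form
\[\varphi=e_{123}+e_{145}+e_{167}+e_{246}-e_{257}-e_{347}-e_{356}\]
in an orthonormal basis of $V\cong\R^7$.
\end{prop}
\begin{proof}
Let $V=W\oplus W^\perp$ be the splitting given by $\su(2)$. The element $-1\in\SU(2)$ acts as $-\Id$ on $W$ and as $\Id$ on $W^\perp$. It preserves $\tau$, so
\[\tau\in(W^\perp\otimes\Lambda^2W)\oplus\Lambda^3W^\perp.\]
It also normalizes $\h$, so $\h=\h_+\oplus\h_-$, where $\h_+$ preserves $W$ and $W^\perp$, and $\h_-$ maps each into the other. As $[\h_+,\h_-]\subseteq\h_-$, the span of $W$ and $\h_-W$ is $\h$-invariant. Hence $\h_-W$ spans $W^\perp$.

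For $Y\in W^\perp$, the $2$-form $\tau_Y|_W$ is $\su(2)$-invariant. For a suitable orientation of $W$, it thus lies in the $3$-dimensional space $\Lambda^2_+W$. Write $W^\perp=U\oplus N$ orthogonally, where $N$ is the kernel of $Y\mapsto\tau_Y|_W$. Then $r:=\dim U\leq3$ and $\tau(W,N,V)=0$.

We claim that $N=0$. For $A\in\h_-$, $X\in W$ and $Y,Y'\in N$,
\[\tau(AX,Y,Y')=-\tau(X,AY,Y')-\tau(X,Y,AY')=0.\]
So $\tau(V,N,N)=0$, and $\tau_Y\in\Lambda^2U$ for $Y\in N$. By Schur's Lemma there is $\ell>0$ with $|\tau_X|=\ell|X|$ for all $X\in V$. Suppose that $Y\in N$ is a unit vector. Since $r\leq3$, we can write $\tau_Y=\ell\,u\wedge u'$ with orthonormal $u,u'\in U$. This leads to the contradiction
\[\ell^2=|\tau_u|^2\geq\tau(u,u',Y)^2+\big|\tau_u|_W\big|^2>\ell^2.\]

Thus $V=W\oplus U$. Choose an orthonormal basis $(u_i)$ of $U$ whose images in $\Lambda^2_+W$ are orthogonal. Since $\SO(W)\to\SO(\Lambda^2_+W)$ is onto, we can find, after changing the sign of one $u_i$ if necessary, an orthonormal basis $(f_j)$ of $W$ such that
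\begin{gather*}
\tau=\sum_{i=1}^ra_i\,u_i\wedge\omega_i+t\,u_{123},\qquad a_i>0,\\
\omega_1=f_{12}+f_{34},\qquad\omega_2=f_{13}+f_{42},\qquad\omega_3=f_{14}+f_{23},
\end{gather*}
where $t=0$ if $r<3$. Evaluating $|\tau_X|^2$ at $f_1$ and at $u_i$ gives $\ell^2=\sum_ja_j^2=2a_i^2+t^2$. So $r\geq1$, all $a_i$ have the same value $a$, and $t^2=(r-2)a^2$. In particular $r$ is $2$ or $3$. If $r=2$, then
\[\tau=a\operatorname{Re}\big((u_1-iu_2)\wedge(f_1+if_4)\wedge(f_2+if_3)\big).\]
If $r=3$, define an invariant quadratic form $q$ by $\tau_X\wedge\tau_X\wedge\tau=q(X)\,u_{123}\wedge f_{1234}$. From $\tau_{u_1}=a\omega_1+tu_{23}$ and $\tau_{f_1}=-a\sum_iu_i\wedge f_{i+1}$ we compute $q(u_1)=6a^2t$ and $q(f_1)=-6a^3$. By Schur's Lemma $t=-a$, and then $\tau=a\varphi$ in the basis $(u_1,u_2,-u_3,f_1,\dots,f_4)$.
\end{proof}

\section{From algebra to geometry}
\label{sec:class}

\subsection{Connections with parallel torsion}

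Let $\nabla=\nabla^g+\tau$ be a metric connection, with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and torsion $T(X,Y)=\tau_XY-\tau_YX$. The map $\tau\mapsto T$ is an $\mathrm{O}(n)$-equivariant isomorphism which doubles $3$-forms. So $T$ is parallel, or totally skew-symmetric, exactly when $\tau$ is. We need three facts from \cite{KN}.
\begin{enumerate}[(F1)]
\item If $\nabla T=0$, the Bianchi identities read \cite[Ch.~III, Thm.~5.3]{KN}
\[\cyc\,R(X,Y)Z=\cyc\,T(T(X,Y),Z),\qquad\cyc\,(\nabla_XR)(Y,Z)+\cyc\,R(T(X,Y),Z)=0.\]
\item The canonical connection of a reductive homogeneous space $G/H$ with $\g=\h\oplus V$ makes all invariant tensors parallel. Its torsion is $-[X,Y]_V$ and its curvature is $-\ad([X,Y]_\h)$ \cite[Ch.~X, \S2]{KN}.
\item Given two connections with parallel torsion and curvature, a linear isomorphism of tangent spaces which matches these tensors is the differential of a local affine isomorphism \cite[Ch.~VI, Thm.~7.4]{KN}. If the connections are metric and the linear map is an isometry, this is a local isometry.
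\end{enumerate}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $V=T_pM$. Parallel transport carries the hypotheses to every other point of $M$, with an equivalent representation of $\h$. We may therefore regard $p$ as arbitrary.

\medskip\noindent\emph{The adjoint case.}
Suppose that $\Hom_\h(V,\h)\neq0$. By Proposition~\ref{adjoint}, $\tau$ is a multiple of the canonical $3$-form of $V\cong\h$. It has constant length, so for $n=3$ we obtain (d).

Let $n>3$. Since $\tau_X\in\h$ annihilates $\tau$, we have $\nabla^g\tau=\nabla\tau=0$. The Riemannian curvature $R^g$ thus takes values in $\stab(\tau)$, which equals $\h$ because all derivations of $\h$ are inner. By Proposition~\ref{adjoint}, $R^g=\kappa P$ for a function $\kappa$. The tensor $P(X,Y)$ is a constant multiple of $\tau_{\tau_XY}$, so $\nabla^gP=0$. Moreover $\Ric^g=-2\kappa\,\Id$, and the contracted Bianchi identity shows that $\kappa$ is constant. Hence $\nabla^gR^g=0$.

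Now $\kappa\ad[X,Y]$ is the curvature of a suitably scaled $(H\times H)/H$ if $\kappa<0$, of $H^\C/H$ if $\kappa>0$, and of $\h$ if $\kappa=0$. By (F3), $(M,g)$ is locally isometric to this model. The form $\tau$ and the canonical $3$-form of the model are $\nabla^g$-parallel and proportional at $p$. This proves (b).

\medskip\noindent\emph{Skew-symmetry in the non-adjoint case.}
From now on let $\Hom_\h(V,\h)=0$. The holonomy algebras form a parallel bundle containing the values of $R$, so $R$ and $\nabla_XR$ take values in $\h$. Differentiating the first identity in (F1) shows that $\nabla R\in\Hom(V,\Curv(\h))$ at $p$.

Denote by a bar the orthogonal projection of a tensor at $p$ onto the $\h$-invariant tensors. It commutes with equivariant linear maps, and $\overline{\nabla R}=0$ by Proposition~\ref{nonadjoint}. As $T$ is invariant, (F1) gives
\begin{equation}
\cyc\,\bar R(X,Y)Z=\cyc\,T(T(X,Y),Z),\qquad\cyc\,\bar R(T(X,Y),Z)=0.\label{averaged}
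\end{equation}
Following Nomizu, extend the bracket of $\h$ to $\g:=\h\oplus V$ by
\[[A,X]:=AX,\qquad[X,Y]:=-\bar R(X,Y)-T(X,Y),\qquad A\in\h,\ X,Y\in V.\]
The Jacobi identity is \eqref{averaged} if all three arguments lie in $V$, and otherwise it follows from the invariance of $\bar R$ and $T$.

Let $B$ be the Killing form of $\g$. It is negative definite on $\h$, which acts on $\g$ faithfully by skew-symmetric maps. We have $B(\h,V)=0$ because $\Hom_\h(V,\h)=0$, and $B|_V=\mu g$ for some $\mu\in\R$. If $\mu=0$, then $V=\ker B$ is an ideal with vanishing Killing form, hence solvable by Cartan's criterion. Its proper submodule $[V,V]$ then vanishes, contradicting $T\neq0$. So $\mu\neq0$, and
\[g(T(X,Y),Z)=-\mu^{-1}B([X,Y],Z)\]
is totally skew-symmetric. Thus $\tau$ is a $3$-form.

\medskip\noindent\emph{The case $\Curv(\h)=0$.}
Here $\nabla R=0$ everywhere, and $R=\bar R$ at $p$ because $R-\bar R\in\Curv(\h)$. Let $G$ be the simply connected group with Lie algebra $\g$, and $H$ the connected subgroup with Lie algebra $\h$. As $V$ has no nonzero invariant vector, $\h$ is its own normalizer in $\g$. So $H$ is the identity component of the normalizer of $\h$ in $G$, and is closed. By (F2) and (F3), $(M,g,\nabla)$ is locally isomorphic to the isotropy irreducible space $G/H$ with its canonical connection. The only invariant complement of $\h$ in $\g$ is $V$, and $[V,V]\not\subseteq\h$, so the pair is not symmetric. This proves (a).

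\medskip\noindent\emph{The case $\Curv(\h)\neq0$.}
By Propositions~\ref{nonadjoint} and~\ref{forms}, $\tau$ is a constant multiple of one of the two model forms.

If $n=6$, let $J$ be the complex structure of $V\cong\C^3$. It anticommutes with each $\tau_X$. For $X\neq0$, the kernel of $\tau_X$ is spanned by $X$ and $JX$: this is clear for a coordinate vector, and $\SU(3)$ is transitive on the unit sphere. So $g$ and $\tau$ determine $J$ up to sign. Hence $J$ extends to a $\nabla$-parallel almost Hermitian structure locally, and globally on $M$ or a double cover. Then
\[\nabla^g_XJ=-[\tau_X,J]=2J\tau_X.\]
Thus $(\nabla^g_XJ)X=0$ and $\nabla^gJ\neq0$, so the structure is strict nearly K\"ahler, and $\nabla_X=\nabla^g_X-\frac12J(\nabla^g_XJ)$ is its characteristic connection.

If $n=7$, then $\tau=a\varphi$ for a constant $a>0$ and a $\nabla$-parallel $\rmG_2$-structure $\varphi$ inducing $g$. We have $\nabla^g_X\varphi=-a\sum_j\varphi_Xe_j\wedge\varphi_{e_j}$, and the model form satisfies $\sum_j\varphi_{e_j}\wedge\varphi_{e_j}=6\star\varphi$. Consequently
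\[d\varphi=\sum_ie_i\wedge\nabla^g_{e_i}\varphi=2a\sum_j\varphi_{e_j}\wedge\varphi_{e_j}=12a\star\varphi.\]
So $\varphi$ is nearly parallel, with characteristic connection $\nabla^g+a\varphi=\nabla$. This proves (c).
\end{proof}

\begin{rem}
\label{cover}
The double cover in dimension $6$ cannot be avoided. The antipodal map of $S^6=\rmG_2/\SU(3)$ commutes with $\rmG_2$, so the canonical connection descends to $\mathbb{RP}^6$, which is not orientable.
\end{rem}

\end{document}
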